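\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage[boxed,section]{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\err}{Err^2}

\begin{document}

\title{Adaptive Sparse Recovery in a Single Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sparse recovery scheme sees a vector $x \in \R^n$ only through linear
measurements, and must return a vector $\hat{x}$ with
\[
\norm{x-\hat{x}} \le (1+\eps) \min_{k\text{-sparse } x'} \norm{x-x'}.
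\]
Indyk, Price and Woodruff proved that
$O(\frac{k}{\eps}\log\frac{1}{\delta}\log\log(n\eps/k))$ \emph{adaptive}
measurements, taken in $O(\log^* k\cdot\log\log(n\eps))$ rounds, achieve
this with probability $1-\delta$.

We give a short, self-contained proof of their theorem. The scheme is one
loop around one two-measurement test, and it is correct because one
potential does not increase in expectation. With the same number of
measurements and a $k$-sparse output, we obtain
\begin{itemize}
\item a scheme with $O(\log\log(n\eps))$ rounds, and
\item a variant with $O(\log\log(n\eps/k)+\log^* k)$ rounds.
\end{itemize}
\end{abstract}

\section{Introduction}

A vector that is close to having few non-zero entries can be approximated
from far fewer linear measurements than its dimension~\cite{CRT06}. In the
$\ell_2/\ell_2$ form of this problem we want a randomized scheme whose output
$\hat{x}$, for each fixed $x\in\R^n$, satisfies
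\begin{equation}\label{e:goal}
\norm{x-\hat{x}} \le (1+\eps) \min_{k\text{-sparse } x'} \norm{x-x'}
\end{equation}
with probability at least $1-\delta$. If all measurements are chosen in
advance and $\delta$ is constant, then $O(\frac{k}{\eps}\log(n/k))$ of them
suffice~\cite{GLPS12}, and this is optimal unless $\eps$ is very
small~\cite{PW11}.

An \emph{adaptive} scheme measures in rounds, and may use the results of
earlier rounds to design the next one. Indyk, Price and
Woodruff~\cite[Theorem~3.4]{IPW11} showed that such a scheme needs only
\begin{equation}\label{e:m}
O\Bigl(\frac{k}{\eps}\,\log\frac{1}{\delta}\,\log\log\frac{n\eps}{k}\Bigr)
\end{equation}
measurements. Their theorem bounds the number of rounds by
$O(\log^* k\cdot\log\log(n\eps))$. Their abstract states the smaller bound
$O(\log^* k\cdot\log\log(n\eps/k))$.

Later work has built on their construction. Nakos, Shi, Woodruff and
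Zhang~\cite{NSWZ18} improved the dependence on $\eps$. They also reached
$O(\log\log n)$ rounds, with
$O(\frac{k}{\eps}\log\log\frac{n\log(n\eps)}{k})$ measurements and constant
$\delta$, by combining the $1$-sparse routine of~\cite{IPW11} with CountSketch
and a further recovery stage. Li, Nakos and Woodruff~\cite{LNW18} lowered the
failure probability, and Kamath and Price~\cite{KP19} studied constant numbers
of rounds. Kunsch and Wnuk~\cite{KW26a,KW26b} reworked the $1$-sparse routine
and placed it in a simpler outer algorithm. They treat a different problem, in
which the error is compared with a norm of all of $x$ and not of its tail.

\paragraph{Results}
We prove the theorem of~\cite{IPW11} from scratch, using no probabilistic tool
beyond the inequalities of Markov and Chebyshev. Both schemes below
satisfy~\eqref{e:goal} with the number of measurements in~\eqref{e:m}.
\begin{enumerate}
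\item The scheme of Theorem~\ref{thm:main} uses $O(\log\log(n\eps))$ rounds.
  This implies~\cite[Theorem~3.4]{IPW11} and removes its factor $\log^* k$.
\item A short modification, Theorem~\ref{thm:fast}, uses
  $O(\log\log(n\eps/k)+\log^* k)$ rounds. This implies the bound in the
  abstract of~\cite{IPW11} as well.
\end{enumerate}
We do not revisit the two-round scheme or the streaming application in that
paper.

\paragraph{Implications}
The factor $\log^* k$ can thus be removed from the rounds at no asymptotic cost
in measurements. Our output has at most $k$ non-zero entries, where that
of~\cite{IPW11} has up to $2k$. For constant $k$, $\eps$ and $\delta$ the
number of measurements is optimal, by the $\Omega(\log\log n)$ lower bound of
Price and Woodruff~\cite{PW13}.

\paragraph{Techniques}
The proof in~\cite{IPW11} has two nested loops. The inner loop finds one
dominant coordinate. It splits a set into $D$ random parts, reads the index of
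the right part from the ratio of two measurements, and continues in that part.
The noise has now dropped, so $D$ can be raised to a power greater than one.
The outer loop, modeled on~\cite{GLPS12}, runs the inner loop on many
subsamples, removes what it finds, and restarts with a smaller sparsity. It is
governed by four sequences: the sparsity, its rate of decay (a power tower),
the accuracy, and the failure probability.

We keep the ratio test and the growth of $D$, both due to~\cite{IPW11}, and
dispense with the outer loop. We shrink $O(k/\eps)$ buckets side by side.
Coordinates rejected by a test fall into a \emph{pool}, and in the next round
the pool is split into a smaller number of new buckets, which join the others
at the current value of $D$. When two large coordinates collide, or noise
misleads a test, the large coordinates that are lost get another try. The
scheme never has to detect these events.

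The analysis does not count them either. Each of the top $k$ coordinates
carries a charge $c_j$ that reflects its risk of being lost, and we follow
$\sum_j \min(x_j^2,c_j)$. The minimum lets us give up on a coordinate whenever
that is cheaper than pursuing it. This one sum replaces the $1$-sparse recovery
lemma, the subsampling lemma, the partial recovery lemma and the four sequences.

Rehashing unsuccessful items into ever smaller tables is an old idea, found in
the multilevel hashing of Broder and Karlin~\cite{BK90}. Sums of the form
$\sum_j\min(x_j^2,c)$ are familiar as the ideal risk of Donoho and
Johnstone~\cite{DJ94}. Balanced random partitions were used for adaptive
recovery in~\cite{KW26b}.

\section{Preliminaries}

Throughout, $1\le k\le n$, $0<\eps\le 1$ and $0<\delta\le 1/2$. Logarithms are
binary, and the factors $\log\log$ and $\log^*$ are taken to be at least $1$.
Every random choice uses fresh randomness. The vector $x_S$ agrees with $x$ on
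$S$ and is zero elsewhere. We make no attempt to optimize constants.

\begin{definition}
Let $H$ be the support of a best $k$-sparse approximation to $x$, so that
$\abs{H}\le k$ and $x_j\neq0$ for $j\in H$. Write
$\err(x,k)=\norm{x_{[n]\setminus H}}^2$.
\end{definition}

\begin{definition}
For $j\in S\cap H$, the \emph{noise} of $j$ in $S$ is
\[
\nu_j(S)=\sum_{i\in S\setminus\{j\}}\min\bigl(1,\;x_i^2/x_j^2\bigr).
\]
\end{definition}

\begin{definition}
To \emph{deal} a set $S$ into $m$ piles, put $S$ in uniformly random order and
distribute it cyclically among the piles, like a deck of cards.
\end{definition}

Each pile receives at most $\lceil\abs{S}/m\rceil \le 1+(\abs{S}-1)/m$
elements. By symmetry, each $i\ne j$ therefore shares a pile with $j$ with
probability at most $1/m$. So the pile $S_j$ that contains $j$ satisfies
\begin{equation}\label{e:deal}
\E[\nu_j(S_j)]\le \nu_j(S)/m .
\end{equation}

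\paragraph{Running time}
If only non-empty piles are stored, a round of Algorithm~\ref{alg:collect}
takes $O(n)$ arithmetic operations and random draws, including the evaluation
of its measurements.

\section{Full adaptivity}\label{s:full}

We first analyze the test that shrinks one bucket, and then the loop that
applies it to all buckets.

\subsection{Shrinking a bucket}

Suppose that each coordinate is labeled by the number of its pile. If one
coordinate dominates, then weighting a signed sum by the labels multiplies it
by roughly the label of that coordinate. The next lemma is a form
of~\cite[Lemmas~3.1 and~3.2]{IPW11}; see also~\cite[Section~2.3]{KW26a}. It
needs no dominance hypothesis, because its bounds are linear in the noise.

\begin{algorithm}[H]
\caption{Shrinking a bucket with two measurements}\label{alg:shrink}
\begin{algorithmic}
\Procedure{Shrink}{$S$, $D$}
\State \textbf{if} $\abs{S}\le 1$ \textbf{then return} $S$
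  \Comment{No measurement}
\State Deal $S$ into piles $1,\dots,D$, and let $h(i)$ be the pile of $i$
\State Draw independent uniform signs $\sigma_i\in\{\pm1\}$ for $i \in S$
\State Measure $a=\sum_{i\in S}\sigma_i x_i$ and
  $b=\sum_{i\in S}h(i)\sigma_i x_i$
\State \Return the pile whose number is the least $p\in[D]$ minimizing
  $\abs{b-pa}$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:shrink}
The set $S'=\textup{\textsc{Shrink}}(S,D)$ has at most
$\lceil\abs{S}/D\rceil$ elements, and for each $j\in S\cap H$,
\[
\E\bigl[\nu_j(S')\,\mathbf{1}_{j\in S'}\bigr]\le \nu_j(S)/D
\qquad\text{and}\qquad
\Pr[j\notin S']\le 20D^2\,\nu_j(S).
\]
\end{lemma}

\begin{proof}
Assume $\abs{S}\ge2$, the other case being trivial. Then $S'$ is a pile, which
gives the size bound and, by~\eqref{e:deal}, the first inequality.

For the second we may assume that $\nu=\nu_j(S)<1$. Then no term of $\nu$ is
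truncated, so $\norm{x_{S\setminus\{j\}}}^2=\nu x_j^2$. Both $a-\sigma_jx_j$
and $b-h(j)a$ are randomly signed sums over $S\setminus\{j\}$. Given $h$, their
second moments are at most $\nu x_j^2$ and $D^2\nu x_j^2$. By Chebyshev's
inequality, except with probability $4\nu+16D^2\nu\le 20D^2\nu$ we have
\[
\abs{a-\sigma_jx_j}<\abs{x_j}/2
\qquad\text{and}\qquad
\abs{b-h(j)a}<\abs{x_j}/4 .
\]
In that case $\abs{a}>\abs{x_j}/2$ and $\abs{b/a-h(j)}<1/2$, so pile $h(j)$ is
returned.
\end{proof}

\subsection{$k$-sparse recovery}

Here is the calculation in outline. A coordinate is charged $D^4$ in the pool,
and $D^7$ times its noise in a bucket. Dealing the pool gives each large
coordinate an expected noise of at most $D^{-3}$, so it costs nothing.
Shrinking then divides the expected charge by about $D$. This gain pays for
replacing $D$ by $D^{1.1}$.

\begin{theorem}\label{thm:main}
There is an adaptive scheme that makes
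$O(\frac{k}{\eps}\log\frac1\delta\log\log(n\eps/k))$ measurements in
$O(\log\log(n\eps))$ rounds and outputs a $k$-sparse vector $\hat{x}$ such
that, for each $x\in\R^n$, with probability at least $1-\delta$,
\[
\norm{x-\hat{x}}^2\le(1+\eps)\err(x,k).
\]
\end{theorem}

Put $\kappa=2^{41}k$ and $K=2\kappa/\eps$. If $n\le K$ we can afford to read
all of $x$, so assume $n>K$ and put $N=\lceil n/K\rceil\le n\eps/k$. Let
\[
D_0=2^{10},\qquad D_{s+1}=\lfloor D_s^{1.1}\rfloor,
\]
and let $r$ be the first index with $D_r\ge n\eps$. Then $D_r\ge\max(N,\kappa)$.
Since $D_{s+1}\ge\max(2D_s,D_s^{1.05})$, the sequence passes any bound $z$
within $O(\log\log z)$ steps. In particular $r=O(\log\log(n\eps))$.

\begin{algorithm}[H]
\caption{Collecting candidate coordinates}\label{alg:collect}
\begin{algorithmic}
\Procedure{Collect}{$k$, $\eps$}
\State Start with the pool $P=[n]$ and no buckets
\For{$s=0,\dots,r$}\Comment{One round each}
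\State \emph{Deal:} if $D_s\le K$, empty $P$ by dealing it into
  $\lceil K/D_s\rceil$ new buckets
\State \emph{Shrink:} replace every bucket $S$, old or new, by
  $S'=\textsc{Shrink}(S,D_s)$, and add $S\setminus S'$ to $P$
\EndFor
\State \Return the union $T=[n]\setminus P$ of the buckets
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:cost}
Algorithm~\ref{alg:collect} always makes $O(K\log\log N)$ measurements and
returns at most $3K$ coordinates.
\end{lemma}

\begin{proof}
Round $s$ creates at most $2K/D_s$ buckets, so there are at most $K$ in all. In
the round that creates a bucket, the pool is split evenly into
$\lceil K/D_s\rceil$ parts and then into $D_s$ parts. The bucket therefore ends
that round with at most $N$ elements. After any later round with $D_s\ge N$ it
has at most one element, and it is never measured again. Each bucket thus costs
$O(\log\log N)$ measurements. Since $D_r\ge N$, the buckets created before
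round $r$ contribute at most $K$ elements to $T$, and those created in round
$r$ contribute at most $(2K/D_r)N\le 2K$.
\end{proof}

\begin{lemma}\label{lem:potential}
If $\eps\err(x,k)\le\kappa$, then $\norm{x_{H\setminus T}}^2<\kappa$ with
probability at least $1/2$.
\end{lemma}

\begin{proof}
Consider the state just before round $s$, where $s=r+1$ stands for the final
state. Define
\[
\Phi_s=\sum_{j\in H}\min(x_j^2,c_j),
\qquad\text{where}\qquad
c_j=\begin{cases}
D_s^4 & \text{if $j$ is in the pool,}\\
D_s^7\,\nu_j(S) & \text{if $j$ is in the bucket $S$.}
\end{cases}
\]
We claim that $\E[\min(\Phi_s,\kappa)]$ does not increase with $s$.

Condition on the state before round $s$. Write $D=D_s$, and let $c_j'$ be the
charge of $j$ in $\Phi_{s+1}$. If $\Phi_s\ge\kappa$, then $\min(\Phi_s,\kappa)$
cannot increase. So let $\Phi_s<\kappa$. It suffices to show that no term of
$\Phi_s$ increases in expectation. A term with $x_j^2\le c_j$ already has its
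largest possible value. We therefore fix $j \in H$ with $x_j^2>c_j$, and prove
that $\E[c_j']\le c_j$.

\emph{Deal.} We show that after this step $j$ lies in a bucket $S$ with
$\E[D^7\nu_j(S)]\le c_j$. If $j$ was in a bucket already, nothing has changed.
Otherwise $D^4=c_j\le\Phi_s<\kappa\le K$, so the pool is dealt. Since
$x_j^2>D^4$,
\[
D^4\,\nu_j(P)\;\le\;\sum_{i\in P}\min(D^4,x_i^2)
\;\le\;\Phi_s+\err(x,k)\;\le\;\kappa+\kappa/\eps\;\le\;K,
\]
where the second inequality separates $i\in H$ from $i\notin H$. There are at
least $K/D$ new buckets, so~\eqref{e:deal} gives
\begin{equation}\label{e:fresh}
\E[\nu_j(S)]\le D^{-3},
\end{equation}
and hence $\E[D^7\nu_j(S)]\le D^4=c_j$.

\emph{Shrink.} Now $j$ either falls into the pool or stays in a smaller bucket.
By Lemma~\ref{lem:shrink} and $D_{s+1}\le D^{1.1}$,
\[
\E[c_j'\mid S]\;\le\;D^{4.4}\cdot20D^2\nu_j(S)+D^{7.7}\cdot\frac{\nu_j(S)}{D}
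\;=\;\bigl(20D^{-0.6}+D^{-0.3}\bigr)\,D^7\nu_j(S).
\]
As $D\ge2^{10}$, the bracket is at most $20/64+1/8<1$. Averaging over $S$ gives
$\E[c_j']\le c_j$, and the claim follows.

Initially $\Phi_0\le kD_0^4=\kappa/2$. By the claim and Markov's inequality,
$\Phi_{r+1}<\kappa$ with probability at least $1/2$. A coordinate
$j\in H\setminus T$ ends in the pool with charge $D_{r+1}^4\ge\kappa$, so on
this event its term must equal $x_j^2$. Thus
$\norm{x_{H\setminus T}}^2\le\Phi_{r+1}<\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiplying $x$ by a positive number does not change the distribution of $T$.
If $\err(x,k)>0$, scale $x$ so that $\eps\err(x,k)=\kappa$. If $\err(x,k)=0$,
scale it so that $x_j^2\ge\kappa$ for all $j\in H$. In both cases
Lemma~\ref{lem:potential} shows that
$\norm{x_{H\setminus T}}^2\le\eps\err(x,k)$ with probability at least $1/2$.

Run $\lceil\log(1/\delta)\rceil$ independent copies of \textsc{Collect} in
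parallel, and let $U$ be the union of their outputs. Read $x_U$ in one more
round, and let $\hat{x}$ keep its $k$ entries of largest magnitude. Since
$\abs{H\cap U}\le k$, with probability at least $1-\delta$ we have
\[
\norm{x-\hat{x}}^2\le\norm{x-x_{H\cap U}}^2
=\err(x,k)+\norm{x_{H\setminus U}}^2\le(1+\eps)\err(x,k).
\]
There are $r+2$ rounds, and Lemma~\ref{lem:cost} bounds the number of
measurements.
\end{proof}

\section{Reduced adaptivity}\label{s:fast}

The proof of~\cite[Theorem~3.4]{IPW11} is now complete. The round bound in the
abstract of that paper can be smaller than $\log\log(n\eps)$ when $k/\eps$ is
very close to $n$, and we cover this range too. Once $D$ is well above $N^2$,
one test reduces a new bucket to a single coordinate. From then on we can
repeat each round in parallel and increase $D$ exponentially, which is the
power-tower acceleration of~\cite{IPW11}. The same potential does the analysis.

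\begin{theorem}\label{thm:fast}
Theorem~\ref{thm:main} also holds with $O(\log\log(n\eps/k)+\log^* k)$ rounds.
\end{theorem}

\begin{proof}
Run \textsc{Collect} with $r$ redefined as the first index such that
$D_r\ge320N^2$. This takes $O(\log\log N)$ rounds, and Lemma~\ref{lem:cost}
still applies. Set $D=D_{r+1}$, and while $D^4<\kappa$ perform the following
\emph{fast round}, with $t=\lceil\sqrt{D}\rceil$.
\begin{quote}
Deal the pool $P=[n]\setminus T$ into $\lceil K/D\rceil$ piles, $t$ times
independently. For each pile $S$ of each deal, add $\textsc{Shrink}(S,DN)$ to
$T$. Then replace $D$ by $2^t$.
\end{quote}
Each pile has at most $DN$ elements, so it adds at most one coordinate to $T$.
As $D\le K$, a fast round makes $O(K/\sqrt{D})$ measurements and adds
$O(K/\sqrt{D})$ coordinates. For $D\ge2^{10}$ we have $2^t\ge D^2$, so both
totals are $O(K)$. Also, two fast rounds take $D$ to at least $2^D$, so there
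are $O(\log^* k)$ of them.

It remains to extend Lemma~\ref{lem:potential}. The claim in its proof does not
depend on the choice of $r$. When \textsc{Collect} ends, redefine the charges
to be $0$ on $T$ and $D^4$ on $P$, which does not increase $\Phi$. Consider a
fast round that starts with $\Phi<\kappa$. The only terms that can grow are
those with $j\in H \cap P$ and $x_j^2>D^4$. For such $j$,
inequality~\eqref{e:fresh} holds in each deal, so by Lemma~\ref{lem:shrink}
each deal independently misses $j$ with probability at most
$20(DN)^2D^{-3}\le1/16$. The expected new charge of $j$ is then at most
$16^{-t}(2^t)^4=1\le D^4$.

Thus $\E[\min(\Phi,\kappa)]$ still does not increase, and the process ends with
$D^4\ge\kappa$. The last paragraph of the proof of Lemma~\ref{lem:potential},
and the proof of Theorem~\ref{thm:main}, now apply as before.
\end{proof}

\end{document}
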